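# A short proof of the Röckner–Zhu–Zhu existence theorem for stochastic functional equations in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Röckner, Zhu and Zhu proved that stochastic evolution equations with delay have martingale solutions under time-integrated continuity, coercivity and growth conditions. We prove their theorem with one explicit recursion and one passage to the limit. No finite-dimensional existence theorem and no representation theorem is used. Their boundedness and continuity assumptions on the projected coefficients turn out to be unnecessary. The same recursion gives weak solutions, and under local monotonicity it converges in probability to the unique strong solution.

## 1. Known results and what is new

We consider

$$
dx(t)=[A_1(t,x(t))+A_2(t,x_t)]\,dt+B(t,x_t)\,dW(t),\qquad x=\psi\ \text{ on }[-h,0], \tag{1}
$$

where $x_t(s)=x(t+s)$ for $-h\le s\le 0$.

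**Known proofs.** The main theorem of Röckner, Zhu and Zhu [RZZ, Theorem 2.1], which builds on [GRZ], gives a martingale solution of (1). Its proof has three nested approximations, each with its own compactness argument and identification of the limit.

1. The Stroock–Varadhan construction is adapted to solve finite-dimensional equations with truncated coefficients.
2. The truncation is removed, using an energy estimate and Skorokhod's representation theorem.
3. The Galerkin dimension tends to infinity, using a second energy estimate, a tightness criterion from [GRZ], and Jakubowski's representation theorem on a non-metrizable space.

I know of no other proof in this generality. For related equations, simpler ways to identify the limit are known [O, HS, OS, CPS]. Recent compactness proofs for variational equations still solve the Galerkin equations first [LYL, HLY]. The fixed-point method of [HKT] rests on the well-posedness of auxiliary locally monotone equations. The explicit schemes of [GM, GSS] are shown to converge under monotonicity assumptions.

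**What is new.** We never solve a Galerkin equation. We feed a path $x$ into the projected right-hand side of (1), call the result $y$, and require $x(t)=y(t-\delta)$. This is an explicit recursion. Coercivity applies directly to $x$, and a small enough $\delta$ controls the mismatch $y-x$ without any continuity of the coefficients. This has three consequences.

- The three approximations become one, with one energy estimate and one weak limit in the Polish space $C([-h,\infty);\mathbb X^*)$.
- The boundedness and continuity assumptions of [RZZ] on the projected coefficients can be dropped.
- The other abstract results of [RZZ] follow without the martingale representation and Yamada–Watanabe theorems, and we also obtain convergence of the recursion (Section 5).

The probabilistic tools for the main theorem are Itô's formula in finite dimensions, the Burkholder–Davis–Gundy (BDG) inequality, Kolmogorov's continuity theorem, and the Prokhorov and portmanteau theorems. No result of [RZZ] or [GRZ] is used.

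**Credit.** Approximation by a small delay goes back to Carathéodory and Tonelli; see [BM] for stochastic equations. Applying a one-sided bound at the retarded point is the device of Krylov's Euler-scheme proof [K]. The time step is tied to the dimension in [GM]. Lemma 1 uses the classical Ehrling–Lions inequality, and Lemma 2 is a variant of [JS, Proposition IX.1.12]. Both are proved below. Section 5 uses the quadratic variation argument of Brzeźniak and Ondreját (see [O, HS]) and the two-subsequence argument of Gyöngy and Krylov [GK].

## 2. The theorem

**Spaces.** Let $\mathbb X\subset V\subset\mathbb Y\subset\mathbb H\subset\mathbb X^*$ be continuous dense embeddings of separable reflexive Banach spaces. The spaces $\mathbb X$ and $\mathbb H\simeq\mathbb H^*$ are Hilbert spaces. The embedding $\mathbb X\subset\mathbb H$ is compact, hence so is $\mathbb H\subset\mathbb X^*$. We write $|\cdot|$ and $\|\cdot\|_*$ for the norms of $\mathbb H$ and $\mathbb X^*$. The pairing $\langle\cdot,\cdot\rangle$ of $\mathbb X^*$ with $\mathbb X$ agrees with the inner product of $\mathbb H$. The process $W$ is a cylindrical Wiener process on a separable Hilbert space $U$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm on $L_2(U;\mathbb H)$.

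As in [RZZ], $(e_i)\subset\mathbb X$ is an orthonormal basis of $\mathbb H$ such that the projections $\Pi_nv=\sum_{i\le n}\langle v,e_i\rangle e_i$ are contractions of $\mathbb X^*$. Put $\mathbb H_n=\Pi_n\mathbb X^*$ and $\mathcal E=\bigcup_n\mathbb H_n$. Since $\mathcal E$ is dense, $\Pi_n\to I$ uniformly on compact subsets of $\mathbb X^*$.

Fix $p\ge2$ and a function $N:\mathbb Y\to[0,\infty]$ such that $\{N\le1\}$ is compact in $\mathbb Y$ and

$$
N(cv)\le c^pN(v)\ \ (c\ge0),\qquad \|v\|_V^p\le CN(v),\qquad N\le C_n|\cdot|^p\ \text{ on }\mathbb H_n .
$$

Extend $N$ and the norms by $+\infty$ to $\mathbb X^*$. Define

$$
\Omega_0=C([-h,\infty);\mathbb X^*),\qquad
\mathbb S_1=\Omega_0\cap L^\infty_{\rm loc}([-h,\infty);\mathbb H)\cap L^p_{\rm loc}([-h,\infty);V).
$$

The space $\Omega_0$ carries locally uniform convergence and its canonical filtration. Let $\mathfrak C$ consist of the $\phi\in C([-h,0];\mathbb X^*)$ with $\|\phi\|_{\mathfrak C}=\sup_s|\phi(s)|<\infty$. The *energy* of $u\in\Omega_0$ up to time $t\ge0$ is

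$$
E_t(u)=1+\sup_{-h\le s\le t}|u(s)|^2+\int_{-h}^tN(u(s))\,ds .
$$

**Coefficients.** The map $A_1:\mathbb R^+\times V\to\mathbb X^*$ is measurable. So are $A_2$ and $B$, defined on $\mathbb R^+\times(\mathfrak C\cap L^p(-h,0;V))$ with values in $\mathbb X^*$ and $L_2(U;\mathbb H)$ respectively. For a path $u$ we abbreviate

$$
A(t,u)=A_1(t,u(t))+A_2(t,u_t),\qquad B(t,u)=B(t,u_t).
$$

As in [RZZ, Remark 2.3], these are understood as measurable, non-anticipating functionals of the path. The hypotheses are those of [RZZ], with all their locally bounded functions of time merged into one, $\lambda$.

**(H1)** Suppose $u^k,u\in\mathbb S_1$ and $u^k\to u$ in $\Omega_0$, in $L^p_{\rm loc}([-h,\infty);\mathbb Y)$, and weakly in $L^p_{\rm loc}([-h,\infty);V)$. Let $\chi_R$ be a smooth cutoff equal to $1$ on $[-R,R]$ and to $0$ outside $[-2R,2R]$. Then for all $l\in\mathbb X$, $t\ge0$ and $R>0$, the integrals

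$$
\int_0^t\langle A_1(s,u^k(s)),l\rangle\chi_R(|u^k(s)|)\,ds,\qquad \int_0^t\langle A_2(s,u^k_s),l\rangle\,ds
$$

converge to the corresponding integrals for $u$, and $B^*(\cdot,u^k)l\to B^*(\cdot,u)l$ in $L^1(0,t;U)$.

**(H2)** For $u\in C([-h,\infty);\mathbb X)$ and $t\ge0$ with $\int_0^tN(u)\,ds<\infty$,

$$
\int_0^t\langle A(s,u),u(s)\rangle ds\le-\frac12\int_0^tN(u)\,ds+\lambda(t)\Big(\int_{-h}^0N(u)\,ds+\int_0^t(1+\|u_s\|_{\mathfrak C}^2)\,ds\Big).
$$

**(H3)** There are $\gamma'\ge\gamma>1$ such that, for $u\in\mathbb S_1$ and $t\ge0$,

$$
\int_0^t\big(\|A_1(s,u(s))\|_*^\gamma+\|A_2(s,u_s)\|_*^\gamma\big)ds\le\lambda(t)E_t(u)^{\gamma'},\qquad
\|B(t,u)\|_2^2\le\lambda(t)(1+\|u_t\|_{\mathfrak C}^2).
$$

The first bound in (H3) follows by adding the two drift bounds of [RZZ].

A probability measure $P$ on $\Omega_0$ is a *martingale solution* of (1) if the following hold.

**(M1)** For $P$-a.e. $u$, we have $u=\psi$ on $[-h,0]$ and $\int_0^T(\|A(s,u)\|_*+\|B(s,u)\|_2^2)\,ds<\infty$ for all $T$.

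**(M2)** For each $l\in\mathcal E$, the process $M$ below is a continuous square integrable $P$-martingale with quadratic variation $[M]=Q$:

$$
M_t(u)=\langle u(t),l\rangle-\int_0^t\langle A(s,u),l\rangle\,ds,\qquad Q_t(u)=\int_0^t\|B^*(s,u)l\|_U^2\,ds .
$$

**Theorem 1.** *Assume (H1)–(H3). Let $\psi\in\mathfrak C$ satisfy*

$$
\mathcal N(\psi):=\sup_n\int_{-h}^0N(\Pi_n\psi)\,ds+\int_{-h}^0N(\psi)\,ds<\infty .
$$

*Then (1) has a martingale solution $P$ with $\mathbb E^P[E_T^q]<\infty$ for all $T>0$ and $q\ge1$.*

This contains [RZZ, Theorem 2.1]. That theorem also assumes that, on $\mathbb H_n$-valued arguments, $\Pi_nA_1$, $\Pi_nA_2$ and $\Pi_nB$ are bounded on bounded sets and continuous for each fixed time.

## 3. Two lemmas

The first lemma shows that on sets of bounded energy we need only the topology of $\Omega_0$.

**Lemma 1.** *The function $E_T$ is lower semicontinuous on $\Omega_0$. For $l\in\mathbb X$ and $t\le T$, the maps $u\mapsto M_t(u)$ and $u\mapsto B^*(\cdot,u)l\in L^2(0,T;U)$ are continuous on each set $\{E_T\le R\}$. Hence so is $Q_t$.*

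*Proof.* Using $N(cv)\le c^pN(v)$ with $c$ and $1/c$ shows that $N$ is $p$-homogeneous. So the sublevel sets of $N$, like those of $|\cdot|$, are compact in $\mathbb X^*$. Both functions are therefore lower semicontinuous on $\mathbb X^*$, and Fatou's lemma gives the first claim.

Let $\varepsilon>0$. The pairs $v,w\in\{N\le1\}$ with $\|v-w\|_{\mathbb Y}^p\ge\varepsilon$ form a compact subset of $\mathbb Y^2$. On it the ratio $\|v-w\|_{\mathbb Y}^p/\|v-w\|_*^p$ is continuous, hence bounded by some $C_\varepsilon$. Dividing general $v,w$ by $(1+N(v)+N(w))^{1/p}$ gives

$$
\|v-w\|_{\mathbb Y}^p\le\varepsilon(1+N(v)+N(w))+C_\varepsilon\|v-w\|_*^p .
$$

Now let $u^k\to u$ in $\{E_T\le R\}$; we may assume $T>0$. Integrating the last inequality, and letting $k\to\infty$ and then $\varepsilon\to0$, gives $u^k\to u$ in $L^p(-h,T;\mathbb Y)$. The sequence is bounded in the reflexive space $L^p(-h,T;V)$, so it also converges weakly to $u$ there.

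Redefine all these paths after time $T$ by running through $[0,T]$ backwards and forwards alternately. This changes nothing up to time $T$, and (H1) now applies. Its cutoff equals $1$, since $|u^k(s)|,|u(s)|\le\sqrt R\le R$. Thus $M_t(u^k)\to M_t(u)$, and $B^*(\cdot,u^k)l\to B^*(\cdot,u)l$ in $L^1(0,T;U)$. The latter functions are uniformly bounded by (H3), so they also converge in $L^2$. ∎

**Lemma 2.** *Let $\xi^n$ be continuous adapted processes with values in a Polish space, converging in law to $\xi$. For $t\ge0$, let $F_t$ be a real Borel function of the path up to time $t$. Assume:*

*(a) For all $T,\varepsilon>0$ there is a closed set $\mathcal K$ of paths such that $\limsup_n\mathbb P(\xi^n\notin\mathcal K)\le\varepsilon$ and $F_t|_{\mathcal K}$ is continuous for $t\le T$.*

*(b) There are martingales $\mu^n$ such that, for each $t$, $\sup_n\mathbb E[\mu^n(t)^2]<\infty$ and $\mu^n(t)-F_t(\xi^n)\to0$ in probability.*

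*Then $F_t(\xi)$ is a square integrable martingale for the filtration generated by $\xi$.*

*Proof.* Let $s\le t\le T$, let $\varphi$ be a bounded continuous function of the path up to time $s$, and put $G=F_t\varphi$. For closed $J\subset\mathbb R$, the set $\mathcal K\cap G^{-1}(J)$ is closed. The portmanteau theorem gives

$$
\limsup_n\mathbb P(G(\xi^n)\in J)\le\varepsilon+\mathbb P(G(\xi)\in J).
$$

Hence $G(\xi^n)\to G(\xi)$ in law. By (b), also $\mu^n(t)\varphi(\xi^n)\to G(\xi)$ in law. These variables are bounded in $L^2$, so $G(\xi)\in L^2$ and

$$
\mathbb E[F_t(\xi)\varphi(\xi)]=\lim_n\mathbb E[\mu^n(t)\varphi(\xi^n)].
$$

The right-hand side is the same for all $t\ge s$. ∎

## 4. Proof of Theorem 1

Put $r=\max\{2,\gamma/(\gamma-1)\}$ and $r'=r/(r-1)$, so that $r'\le\gamma$. By (H3), for $u\in\mathbb S_1$ and $t\le T$,

$$
\|A(\cdot,u)\|_{L^{r'}(0,t;\mathbb X^*)}\le CE_t(u)^{\gamma'},\qquad\|B(t,u)\|_2^2\le CE_t(u). \tag{2}
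$$

Throughout, $T>0$ and $q>r$ are arbitrary. Constants $C$ may depend on $T$, $q$ and the data, but never on $n$. Fix any stochastic basis satisfying the usual conditions and carrying $W$. We omit the index $n$ while it is fixed.

### Step 1. The recursion

For $u\in C([-h,\infty);\mathbb H_n)$, the function $t\mapsto E_t(u)$ is finite and continuous. Put

$$
\tau(u)=n\wedge\inf\{t\ge0:E_t(u)\ge n\}.
$$

By (2) on $[0,n]$ and the equivalence of norms on $\mathbb H_n$, there is $K=K_n\ge n$ such that, for all such $u$,

$$
\|\Pi_nA(\cdot,u)\|_{L^{r'}(0,\tau(u);\mathbb H)}\le K,\qquad\|B(t,u)\|_2\le K\quad(t<\tau(u)). \tag{3}
$$

Let $\delta=K^{-2r}$. Set $x=y=\Pi_n\psi$ on $[-h,0]$. For $t\ge0$, with $\tau=\tau(x)$, set

$$
\begin{aligned}
y(t)&=\Pi_n\psi(0)+\int_0^{t\wedge\tau}\Pi_nA(s,x)\,ds+m(t),\qquad m(t)=\int_0^{t\wedge\tau}\Pi_nB(s,x)\,dW(s),\\
x(t)&=y\big((t-\delta)^+\big).
\end{aligned} \tag{4}
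$$

If $x$ is known up to time $k\delta$, the first line defines $y$ up to time $k\delta$. The second line then defines $x$ up to time $(k+1)\delta$. So (4) defines continuous adapted $\mathbb H_n$-valued processes.

The difference $y(t)-x(t)$ is an increment of $y$ over a time at most $\delta$. By (3), Hölder's inequality and BDG,

$$
\big(\mathbb E|y(t)-x(t)|^q\big)^{1/q}\le K\delta^{1/r}+CK\delta^{1/2}\le C/K . \tag{5}
$$

### Step 2. The energy estimate

Put

$$
Z(t)=1+\sup_{-h\le s\le t}|y(s)|^2+\int_{-h}^{t\wedge\tau}N(x(s))\,ds .
$$

Then $E_{t\wedge\tau}(x)\le Z(t)$ and $Z(0)\le1+\|\psi\|_{\mathfrak C}^2+\mathcal N(\psi)$. Also $\mathbb EZ(T)^q<\infty$, by (3) and the definition of $\tau$. Itô's formula gives

$$
\begin{aligned}
|y(t)|^2=|y(0)|^2&+\int_0^{t\wedge\tau}\big(2\langle A(s,x),x(s)\rangle+\|\Pi_nB(s,x)\|_2^2\big)\,ds\\
&+2\int_0^{t\wedge\tau}\langle\Pi_nA(s,x),y(s)-x(s)\rangle\,ds+L(t),
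\end{aligned}
$$

where $L=2\int\langle y,dm\rangle$. Let $t\le T$. Apply (H2) to the path $x$ at time $t\wedge\tau$, and use (2) for $B$. The first integral is then at most

$$
-\int_0^{t\wedge\tau}N(x)\,ds+C+C\int_0^tZ\,ds .
$$

By (3) and Hölder's inequality, the second integral is at most $D=K\|y-x\|_{L^r(0,T;\mathbb H)}$. By (5) and Jensen's inequality, $\mathbb ED^q\le C$; this is the reason for our choice of $\delta$. We obtain

$$
Z(t)\le C\Big(1+D+\int_0^tZ\,ds+\sup_{s\le t}|L(s)|\Big).
$$

By (2), $[L]_t\le C\int_0^tZ^2ds$. So BDG and Jensen's inequality give $\mathbb EZ(t)^q\le C+C\int_0^t\mathbb EZ(s)^q\,ds$. By Gronwall's lemma,

$$
\mathbb EZ(T)^q\le C . \tag{6}
$$

Let $n\ge T$. If $\tau\ge T$, then $E_T(x)\le Z(T)$. If $\tau<T$, then $n\le Z(T)$. Restoring the index, we conclude that

$$
\mathbb E\big(E_T(x^n)\wedge n\big)^q\le C,\qquad\mathbb P(\tau_n<T)\le C/n . \tag{7}
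$$

### Step 3. Tightness

Recall that $\Pi_n$ is a contraction of $\mathbb X^*$. For $0\le s\le t\le T$, Hölder's inequality, BDG, (2) and (6) give

$$
\mathbb E\|y(t)-y(s)\|_*^q\le C(t-s)^{q/r}\,\mathbb EZ(T)^{q\gamma'}+C(t-s)^{q/2}\,\mathbb EZ(T)^{q/2}\le C(t-s)^{q/r}.
$$

The same bound follows for $x$. Since $q>r$, Kolmogorov's continuity theorem bounds the mean of a Hölder seminorm of $x^n:[0,T]\to\mathbb X^*$, uniformly in $n$.

Moreover, $\mathbb E\sup_{t\le T}|x^n(t)|^2\le C$ by (6), and closed balls of $\mathbb H$ are compact in $\mathbb X^*$. On $[-h,0]$ we have $x^n=\Pi_n\psi\to\psi$ uniformly in $\mathbb X^*$. By Chebyshev's inequality and the Arzelà–Ascoli theorem, the laws of $x^n$ are tight on $\Omega_0$. Let $P$ be the weak limit of a subsequence.

### Step 4. The limit

Clearly $u=\psi$ on $[-h,0]$ for $P$-a.e. $u$. Lower semicontinuity and (7) give $\mathbb E^P(E_T\wedge R)^q\le C$ for every $R$. Hence $\mathbb E^P[E_T^q]\le C$, which is the moment bound. In particular $P(\mathbb S_1)=1$, and (M1) follows from (2).

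Fix $l\in\mathcal E$. Set $M_t=Q_t=0$ on $\{E_t=\infty\}$, which is null for $P$ and for the law of every $x^n$. By Lemma 1, $M_t$ and $Q_t$ are Borel functions of the path up to time $t$. By Lemma 1 and (7), both $M$ and $M^2-Q$ satisfy condition (a) of Lemma 2, with $\xi^n=x^n$ and $\mathcal K=\{E_T\le R\}$ for large $R$.

For condition (b), take $n$ so large that $l\in\mathbb H_n$, and put

$$
\mu^n(t)=\langle\psi(0)+m^n(t),l\rangle .
$$

By (2), (6) and BDG, all moments of $\mu^n(t)$ and $[\mu^n]_t$ are bounded in $n$. On the event $\{\tau_n\ge t\}$, whose probability tends to $1$, equation (4) gives

$$
\mu^n(t)-M_t(x^n)=\langle y^n(t)-x^n(t),l\rangle,\qquad[\mu^n]_t=Q_t(x^n).
$$

By (5), $y^n(t)-x^n(t)\to0$ in probability. So Lemma 2 applies to $M$ with the martingales $\mu^n$, and to $M^2-Q$ with the martingales $(\mu^n)^2-[\mu^n]$. Both $M$ and $M^2-Q$ are therefore square integrable $P$-martingales, and they are continuous by (M1). This is (M2). ∎

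## 5. Weak and strong solutions

The proof of the main theorem is complete. We now derive Theorems 2.2, 4.1 and 4.2 of [RZZ] from the same recursion, keeping the assumptions of Theorem 1.

A *solution driven by $W$* is an adapted process $X$ with paths in $\Omega_0$ such that $X=\psi$ on $[-h,0]$, every $E_T(X)$ has all moments, and

$$
X(t)=\psi(0)+\int_0^tA(s,X)\,ds+\int_0^tB(s,X)\,dW(s)\quad\text{in }\mathbb X^*,\qquad t\ge0. \tag{8}
$$

Fix an orthonormal basis $(g_j)$ of $U$. We identify $W$ with the $\mathbb R^{\mathbb N}$-valued process of its coordinates $W_j$, extended by zero to $[-h,0]$.

**Theorem 2.** *Let $n_k\to\infty$, and let $\zeta^k$ be continuous adapted processes with values in a Polish space. Suppose $(x^{n_k},W,\zeta^k)\to(X,\bar W,\zeta)$ in law. Then, for the augmented filtration of the limit, $\bar W$ is a cylindrical Wiener process and $X$ is a solution driven by $\bar W$. In particular, (1) has a weak solution.*

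*Proof.* Run Step 4 with the triples in place of $\xi^n$. It gives the initial condition and the moments, and shows that $M=M(X)$ is a martingale for the joint filtration, with $[M]=Q(X)$. In the same way, apply Lemma 2 with the martingales

$$
W_j(t),\qquad W_i(t)W_j(t)-t\,1_{\{i=j\}},\qquad\mu^n(t)W_j(t)-\int_0^{t\wedge\tau_n}\langle B^*(s,x^n)l,g_j\rangle_U\,ds .
$$

The continuity needed for the last integral is in Lemma 1. By Lévy's characterization, $\bar W$ is a cylindrical Wiener process. Moreover,

$$
[M,\bar W_j]_t=\int_0^t\langle B^*(s,X)l,g_j\rangle_U\,ds .
$$

Let $I=\sum_j\int\langle B^*(s,X)l,g_j\rangle_U\,d\bar W_j$. Then $[M]=[M,I]=[I]=Q(X)$, so $[M-I]=0$ and $M-I$ is constant. The $e_i$ separate the points of $\mathbb X^*$, so (8) follows.

For the last assertion, take $\zeta^k$ constant. The pairs $(x^n,W)$ are tight by Step 3. ∎

For uniqueness we use the setting of [RZZ, Section 4]. There is a Gelfand triple $V\subset H_0\subset V^*$, all regarded as continuously embedded subspaces of $\mathbb X^*$. The maps $A_1,A_2$ are measurable into $V^*$, and $B$ is also measurable into $L_2(U;H_0)$. The further hypotheses of [RZZ] imply the following, for some $\kappa\ge1$ and some measurable $\rho\ge0$.

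**(H4)** For $u,v\in\mathbb S_1\cap C([-h,\infty);H_0)$, both

$$
2\int_0^t{}_{V^*}\langle A(s,u)-A(s,v),u(s)-v(s)\rangle_V\,ds\quad\text{and}\quad\int_0^t\|B(s,u)-B(s,v)\|^2_{L_2(U;H_0)}\,ds
$$

are at most

$$
\int_0^t(\rho(s,u_s)+\rho(s,v_s))\|u_s-v_s\|^2_{C([-h,0];H_0)}\,ds+\lambda(t)\int_{-h}^0N(u-v)\,ds .
$$

Moreover, $\int_0^t\rho(s,u_s)\,ds\le\lambda(t)E_t(u)^\kappa$.

**(H5)** For $u\in\mathbb S_1$,

$$
\int_0^t\|A(s,u)\|_{V^*}^{p/(p-1)}ds+\|B(t,u)\|^2_{L_2(U;H_0)}\le\lambda(t)E_t(u)^\kappa .
$$

**Theorem 3.** *Assume also (H4), (H5) and $\psi\in C([-h,0];H_0)$. On every stochastic basis carrying $W$ there is a unique solution $X$ driven by $W$. It is continuous in $H_0$, satisfies (8) in $V^*$, and has $\mathbb E\sup_{t\le T}\|X(t)\|_{H_0}^2<\infty$. The processes $x^n$ of (4) converge to $X$ in probability in $\Omega_0$.*

*Proof. Regularity.* We use the standard variational Itô formula [PR, Theorem 4.2.5]. Suppose $dX=a\,dt+b\,dW$ in $V^*$, with deterministic $X(0)\in H_0$ and progressive $a,b$. Suppose that, with respect to $dt\otimes\mathbb P$ on $[0,T]$, we have $X\in L^p(V)$, $a\in L^{p/(p-1)}(V^*)$ and $b\in L^2(L_2(U;H_0))$. Then $X$ is continuous in $H_0$, $\mathbb E\sup_{t\le T}\|X(t)\|^2_{H_0}<\infty$, and

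$$
d\|X\|^2_{H_0}=\big(2\,{}_{V^*}\langle a,X\rangle_V+\|b\|^2_{L_2(U;H_0)}\big)dt+2\langle X,b\,dW\rangle_{H_0}.
$$

By (H5) and the energy moments, the two integrals in (8) exist in $V^*$ and $H_0$ respectively. So this result applies to every solution and to the difference of any two.

*Pathwise uniqueness.* Let $X,X'$ be solutions driven by the same Wiener process. Put

$$
S(t)=\sup_{s\le t}\|X(s)-X'(s)\|^2_{H_0},\qquad\Lambda(t)=t+\int_0^t(\rho(s,X_s)+\rho(s,X'_s))\,ds .
$$

Since $N(0)=0$, Itô's formula and (H4) give a continuous local martingale $L$, starting at $0$, with

$$
S(t)\le2\int_0^tS\,d\Lambda+\sup_{s\le t}|L(s)|,\qquad[L]_t\le4S(t)\int_0^tS\,d\Lambda .
$$

The stopping times $\sigma_k=\inf\{t\ge0:\Lambda(t)\ge k\varepsilon\}$ are each bounded, and they increase to infinity. If $S(\sigma_k)=0$ a.s., then $\int_0^{\sigma_{k+1}}S\,d\Lambda\le\varepsilon S(\sigma_{k+1})$. By BDG, with a universal constant $c$,

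$$
\mathbb ES(\sigma_{k+1})\le(2\varepsilon+c\sqrt\varepsilon)\,\mathbb ES(\sigma_{k+1})<\infty .
$$

For small fixed $\varepsilon$ this forces $S(\sigma_{k+1})=0$ a.s. By induction, $X=X'$.

*Convergence and existence.* Take any $n_k,n'_k\to\infty$. By Step 3, a subsequence of $(x^{n_k},W,x^{n'_k})$ converges in law to some $(X,\bar W,X')$. By Theorem 2, used twice, $X$ and $X'$ are solutions driven by $\bar W$ for the same filtration. Hence $X=X'$. Along this subsequence, the distance in $\Omega_0$ between $x^{n_k}$ and $x^{n'_k}$ therefore tends to $0$ in probability.

It follows that $(x^n)$ is Cauchy in probability, so it converges to an adapted process $X$ on the original basis. Then $(x^n,W)\to(X,W)$ in law, and Theorem 2 shows that $X$ is a solution driven by $W$. ∎
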